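\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\Ha}{\widehat{\mathcal{H}}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Propagation operator and Bethe ansatz on a ring]
{Propagation operator on a ring and completeness of the Bethe ansatz for a multi-species particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

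\begin{abstract}
Takeyama obtained from a deformation of the affine Hecke algebra a propagation operator
which intertwines a discrete Laplacian with an interacting Hamiltonian.
We extend this relation to all the commuting Hamiltonians and to a ring,
and determine the range of parameters in which it holds.
We then prove that the joint spectrum of $k$ distinguishable particles on a ring, with multiplicities,
is the solution set of $k$ explicit equations without nested Bethe roots.
This holds for every twist and all parameters for which the Hamiltonian is defined.
Under an explicit condition on the twist, each solution carries exactly one eigenfunction,
for which we give a formula.
The results apply to the multi-species $q$-Hahn process, whose generator can have Jordan blocks.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

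The subject of this article is the eigenvalue problem, on a ring, for the particle system attached to
the deformed affine Hecke algebra of Takeyama \cite{T2}.

The algebra has four parameters $\alpha, \beta, \gamma, \delta$.
Put $q=1+\beta\gamma-\alpha\delta$ and $[n]=1+q+\cdots+q^{n-1}$.
Assuming $1+\beta\gamma[n]\neq0$ for all $n$, Takeyama defined a Hamiltonian $H$ and
a propagation operator $G$ on the functions on $\mathbb{Z}^{k}$.
His main theorem is the relation $HG=G\sum_{i}\widehat{X}_{i}$, where $\widehat{X}_{i}$ is the shift of the $i$-th particle.
Periodic and multi-species variants of this relation, each with one parameter set to zero, are given in \cite{T1} and \cite{T3}.

The stochastic specialization of $H$ is a continuous-time limit of the $q$-Hahn process of Povolotsky \cite{P}.
Kuniba, Mangazeev, Maruyama and Okado \cite{KMMO} found its multi-species version,
with a commuting family of Markov matrices and Bethe ansatz formulas for their eigenvalues on a ring.
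On the infinite line a spectral theory has been developed by Borodin, Corwin, Petrov and Sasamoto \cite{BCPS}
and, for colored models, by Borodin and Wheeler \cite{BW}.
On a ring the completeness of the Bethe ansatz is less well understood.
For one species with $\alpha\gamma=\beta\delta=0$ and $-1<q<1$ it was proved by van Diejen \cite{vD},
and Korff \cite{Ko} described the state space of the $q$-Boson model as a quotient of the ring of symmetric polynomials.
An open chain is treated in \cite{DEZ}.
For one-species exclusion processes see Brattain, Do and Saenz \cite{BDS} and Iwao \cite{I},
whose results are for generic hopping rates.
We know of no completeness theorem on a ring for the general Hamiltonian $H$ or for its multi-species version.

We first show that $G$ is bijective if and only if $1+\beta\gamma[n]\neq0$ for $1\le n<k$.
In that case it intertwines $\prod_{i}(u+\widehat{X}_{i})$ with an explicit operator $H(u)$,
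one of whose coefficients is $H$.
Otherwise, for $q\neq0$, no operator $H$ satisfies Takeyama's relation.
We then construct a bijective propagation operator for a ring with $N$ sites.

Our main result is the following solution of the periodic problem. Set
\begin{align*}
S(x, y):=x-y+(\alpha+\beta x)(\gamma+\delta y),
\end{align*}
and let the wave function be multiplied by $\tau_{i}\in\C^{\times}$ when the $i$-th particle goes round the ring.
The eigenvalues of $H(u)$ are $\prod_{i}(u+z_{i})$,
where $\{z_{1}, \ldots, z_{k}\}$ runs over the solutions of
\begin{align}\label{eq:bethe}
\sum_{|I|=r}\,\prod_{i\in I}z_{i}^{N}\prod_{i\in I,\, j\notin I}\frac{S(z_{i}, z_{j})}{z_{i}-z_{j}}
=\sum_{|I|=r}q^{\#\{(j, i)\,|\,j<i,\ j\notin I,\ i\in I\}}\prod_{i\in I}\tau_{i}
\qquad (1\le r\le k).
\end{align}
The multiplicity of a joint eigenvalue equals that of the solution.
The left hand sides are symmetric polynomials, so repeated and singular roots need no separate treatment,
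and there are no spurious solutions.
No genericity is assumed. In particular $q$ may be zero or a root of unity.
If $\tau_{i}\neq q^{j-i+1}\tau_{j}$ for all $i<j$, each solution has exactly one eigenfunction up to a scalar,
and we write it down.
We also treat arbitrary numbers of particles of each species.
The stronger assertion that the eigenfunctions always form a basis is false, even for a Markov generator.

Several ideas come from earlier work.
In the stochastic case $H(u)$ is the Markov matrix of \cite{P, KMMO},
and the polynomials $E_{x}$ below are closely related to the non-symmetric spin Hall--Littlewood functions of \cite{BW}.
Cherednik algebras at critical level were applied to periodic systems by Emsiz, Opdam and Stokman \cite{EOS}.
Our Proposition \ref{prop:center} reflects the large center of these algebras, studied by Oblomkov \cite{O}.
The left hand sides of \eqref{eq:bethe} are classical Ruijsenaars--Schneider Hamiltonians,
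and their use in place of nested Bethe equations is the idea of the quantum-classical duality \cite{GZZ, BLZZ}.
Non-nested equations for rational spin chains were recently derived in \cite{ABG}.
Lemma \ref{lem:kato} is a form of Kato's criterion \cite{Ka} for a spherical vector to be cyclic.
We formulate completeness as an isomorphism of modules, following Mukhin, Tarasov and Varchenko \cite{MTV}.

Section \ref{sec:2} recalls the algebra and its polynomial representation.
Sections \ref{sec:line} and \ref{sec:ring} deal with the propagation operator on the line and on a ring.
Completeness is proved in Section \ref{sec:complete} and applied to the stochastic system in Section \ref{sec:stoch}.
A polynomial identity is proved in Appendix \ref{app:A}, and the case $q=0$ is settled in Appendix \ref{app:B}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Deformed Affine Hecke Algebra and Its Representation}\label{sec:2}

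\subsection{Preliminaries}

Let $k\ge2$ and $L:=\oplus_{i=1}^{k}\mathbb{Z}v_{i}$. We write $x=\sum_{i}x_{i}v_{i}$ and $v_{I}:=\sum_{i\in I}v_{i}$.
The group $W=\mathfrak{S}_{k}$ acts by $wv_{i}=v_{w(i)}$.
Its simple reflections are $s_{i}$ and its longest element is $w_{0}$.
We call $x$ \textit{dominant} if $x_{1}\ge\cdots\ge x_{k}$.
Let $x^{+}$ be the dominant point of $Wx$ and $w_{x}$ the shortest element with $w_{x}x=x^{+}$.
The \textit{clusters} of $x$ are the classes of the relation $x_{i}=x_{j}$ on $\{1, \ldots, k\}$.
The permutation $w_{x}$ is increasing on each cluster.
For subsets $I$ and $J$ set
\begin{align*}
\inv_{J}(I):=\#\{(j, i)\,|\,j\in J\setminus I,\ i\in J\cap I,\ j<i\}.
\end{align*}
We omit $J$ when it is the whole index set.

Let $\R:=\C[L]=\C[z_{1}^{\pm1}, \ldots, z_{k}^{\pm1}]$, where $z_{i}:=e^{-v_{i}}$, and put $z_{I}:=\prod_{i\in I}z_{i}$.
The symmetric Laurent polynomials form the subring $\Lambda=\C[e_{1}, \ldots, e_{k-1}, e_{k}^{\pm1}]$,
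where $e_{r}$ is the elementary symmetric polynomial.
Recall that $\R$ is a free $\Lambda$-module with the basis $\{z^{\mu}\,|\,0\le\mu_{i}\le k-i\}$.
Let $\R_{m}$ be the space of polynomials of degree at most $m$ in each $z_{i}$, and put $\V:=\R_{1}$.
The space $F(L)$ of functions on $L$ is the dual of $\R$ under the pairing $(e^{x}, f)=f(x)$.

Set $b_{n}:=1+\beta\gamma[n]$, so that $b_{0}=1$, and $[n]!:=[1]\cdots[n]$.
We call the parameters \textit{admissible} if $b_{1}\cdots b_{k-1}\neq0$. Let
\begin{align*}
\K:=\C[\alpha, \beta, \gamma, \delta][(b_{1}\cdots b_{k-1})^{-1}].
\end{align*}
An identity with coefficients in $\K$ or $\K[q^{-1}]$ need only be checked for generic parameters.
We then say that it holds \textit{by continuity}.
The point $\alpha=\beta=\gamma=\delta=0$ is called the \textit{free point}.

\subsection{The polynomial representation}

Operators act on $\R$ from the right, and a hat denotes the transpose acting on $F(L)$.
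Let $X_{i}$ be the multiplication by $z_{i}$, so that $(\widehat{X}_{i}f)(x)=f(x-v_{i})$. Set
\begin{align}\label{eq:T}
PT_{i}:=P+\frac{S(z_{i}, z_{i+1})}{z_{i}-z_{i+1}}\,(Ps_{i}-P) \qquad (1\le i<k).
\end{align}
These are the operators of Lascoux and Sch\"utzenberger \cite{LS} used in \cite{T2}.
They satisfy the braid relations, $(T_{i}-1)(T_{i}+q)=0$, and
\begin{align}\label{eq:cross}
P(X)T_{i}=T_{i}\,(Ps_{i})(X)+(\alpha+\beta X_{i})(\gamma+\delta X_{i+1})\frac{P-Ps_{i}}{z_{i+1}-z_{i}}(X)
\end{align}
for $P\in\R$. These relations define the deformed affine Hecke algebra.
Let $\Hf$ be the finite Hecke algebra generated by the $T_{i}$, with its standard basis $\{T_{w}\}$.
It preserves $\R_{m}$ and commutes with $\Lambda$.
Regarding $\V$ as a space of multiplication operators, we see from \eqref{eq:cross} that
\begin{align}\label{eq:HV}
\Hf\V\subset\V\Hf.
\end{align}

Set $\Omega:=\sum_{w\in W}q^{\ell(w_{0})-\ell(w)}T_{w}$.
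It satisfies $T_{i}\Omega=\Omega T_{i}=\Omega$ and $\Omega^{2}=[k]!\,\Omega$.

\begin{lem}\label{lem:sym}
For $P\in\R$ we have $P\Omega\in\Lambda$ and
\begin{align*}
P\Omega=\sum_{w\in W}\Bigl(P\prod_{i<j}\frac{S(z_{j}, z_{i})}{z_{j}-z_{i}}\Bigr)w.
\end{align*}
For $P=1$ both sides equal $[k]!$.
\end{lem}

\begin{proof}
The polynomial $S$ is never zero, so \eqref{eq:T} and $\Omega T_{i}=\Omega$ show that $P\Omega$ is symmetric.
Write $P\Omega=\sum_{w}C_{w}\cdot Pw$ with rational functions $C_{w}$ independent of $P$.
Distinct field automorphisms are linearly independent, and hence $C_{w}=C_{1}w$.
Only $T_{w_{0}}$ contributes to $C_{w_{0}}$, and it gives $\prod_{i<j}S(z_{i}, z_{j})/(z_{i}-z_{j})$.
The last assertion follows from $1\,T_{w}=1$.
\end{proof}

\begin{defn}
For $x\in L$ set $E_{x}:=e^{x^{+}}T_{w_{x}}\in\R$.
\end{defn}

The stabilizer $W_{x^{+}}$ is generated by simple reflections.
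For $y\in W_{x^{+}}$ we have $e^{x^{+}}T_{y}=e^{x^{+}}$ and $T_{y}T_{w_{x}}=T_{yw_{x}}$. Therefore
\begin{align}\label{eq:E1}
E_{x}=e^{x^{+}}T_{w}\quad\text{for every $w$ such that $wx=x^{+}$}.
\end{align}
If $x_{i}\ge x_{i+1}$, then $\ell(w_{x}s_{i})>\ell(w_{x})$. Together with the quadratic relation this gives
\begin{align}\label{eq:E2}
E_{x}T_{i}=\begin{cases}
E_{s_{i}x} & (x_{i}\ge x_{i+1}), \\
(1-q)E_{x}+qE_{s_{i}x} & (x_{i}<x_{i+1}).
\end{cases}
\end{align}

\begin{lem}\label{lem:D}
For $m\ge1$ and $0\le r\le k$ it holds that
\begin{align*}
D_{r}^{(m)}:=\sum_{|I|=r}z_{I}^{m}\prod_{i\in I,\, j\notin I}\frac{S(z_{i}, z_{j})}{z_{i}-z_{j}}
=\sum_{|I|=r}q^{\inv(I)}E_{-mv_{I}}.
\end{align*}
In particular $D_{r}^{(m)}\in\Lambda\cap\R_{m}$.
\end{lem}

\begin{proof}
Apply $\Omega$ to $(z_{k-r+1}\cdots z_{k})^{m}$.
Lemma \ref{lem:sym}, used in ranks $k, r$ and $k-r$, gives $[r]!\,[k-r]!\,D_{r}^{(m)}$.
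Since $\ell(w_{-v_{I}})=r(k-r)-\inv(I)$, the definition of $\Omega$ and \eqref{eq:E1} give
$[r]!\,[k-r]!$ times the right hand side.
The equality follows by continuity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Commuting Hamiltonians and Propagation Operator}\label{sec:line}

\subsection{Commuting Hamiltonians}

For admissible parameters and $0\le r\le c\le k$ set
\begin{align*}
\varphi_{c, r}(u):=\frac{1}{b_{0}b_{1}\cdots b_{c-1}}
\prod_{p=0}^{r-1}\bigl(1+\beta[p](\gamma-\delta u)\bigr)
\prod_{p=0}^{c-r-1}\bigl(u+\gamma[p](\beta u-\alpha)\bigr).
\end{align*}
We define the operator $H(u)=\sum_{r=0}^{k}u^{k-r}H_{r}$ on $F(L)$ by
\begin{align}\label{eq:Hu}
(H(u)f)(x):=\sum_{I\subset\{1, \ldots, k\}}\omega_{I}(x)f(x-v_{I}), \qquad
\omega_{I}(x):=\prod_{J}q^{\inv_{J}(I)}\varphi_{|J|, |I\cap J|}(u),
\end{align}
where $J$ runs over the clusters of $x$.
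The leading terms of $\varphi_{c, r}$ are
\begin{align*}
\varphi_{c, 0}&=u^{c}-\alpha\gamma\sum_{p=1}^{c-1}\frac{[p]}{b_{p}}\,u^{c-1}+\cdots, \\
\varphi_{c, r}&=\frac{(-\beta\delta)^{r-1}[r-1]!}{b_{c-r}\cdots b_{c-1}}\,u^{c-1}+\cdots \qquad (r\ge1).
\end{align*}
Hence $H_{0}=1$, and $H_{1}$ is the Hamiltonian $H$ of \cite[Section 3.1]{T2}.
Setting $u=0$ we find $H_{k}=\widehat{X}_{1}\cdots\widehat{X}_{k}$.

The propagation operator of \cite{T2} is
\begin{align*}
G(f)(x):=(\widehat{T}_{w_{x}}f)(w_{x}x)=(E_{x}, f).
\end{align*}
It is bijective if and only if $\{E_{x}\}_{x\in L}$ is a basis of $\R$.

\begin{thm}\label{thm:line}
(1)\, If the parameters are admissible, then $G$ is bijective and
\begin{align*}
H(u)\,G=G\prod_{i=1}^{k}(u+\widehat{X}_{i}).
\end{align*}

(2)\, If they are not admissible, then $G$ is not bijective.
If in addition $q\neq0$, there is no linear operator $H$ such that $HG=G\sum_{i}\widehat{X}_{i}$.
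\end{thm}

The coefficient of $u^{k-1}$ in (1) is the main theorem of \cite{T2}.

\subsection{Commutation relation}

We use the following identity, which is proved in Appendix \ref{app:A}.

\begin{lem}\label{lem:expand}
In $c$ variables it holds that
$\prod_{i=1}^{c}(u+z_{i})=\sum_{r=0}^{c}\varphi_{c, r}(u)D_{r}^{(1)}$.
\end{lem}

The relation in Theorem \ref{thm:line} (1) is the transpose of
\begin{align}\label{eq:pieri}
E_{x}\prod_{i=1}^{k}(u+z_{i})=\sum_{I}\omega_{I}(x)E_{x-v_{I}}.
\end{align}
Let us prove it.
The clusters $J$ of $x^{+}$ are intervals.
For a subset $I$, let $I^{*}$ consist of the last $|I\cap J|$ elements of each $J$, and
choose $y_{I}\in W_{x^{+}}$ with $y_{I}(I)=I^{*}$.
Apply Lemmas \ref{lem:expand} and \ref{lem:D} to the variables of each cluster.
Since $e^{x^{+}}$ is symmetric in these variables, we obtain
\begin{align*}
e^{x^{+}}\prod_{i}(u+z_{i})=\sum_{I}\omega_{I}(x^{+})\,e^{x^{+}-v_{I^{*}}}T_{y_{I}}.
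\end{align*}
Now apply $T_{w_{x}}$ and put $I'=w_{x}^{-1}(I)$.
We have $T_{y_{I}}T_{w_{x}}=T_{y_{I}w_{x}}$, and $y_{I}w_{x}$ sends $x-v_{I'}$ to the dominant point $x^{+}-v_{I^{*}}$.
By \eqref{eq:E1} the term indexed by $I$ becomes $\omega_{I}(x^{+})E_{x-v_{I'}}$.
Finally $\omega_{I}(x^{+})=\omega_{I'}(x)$, because $w_{x}$ is increasing on each cluster.
This proves \eqref{eq:pieri}.

\subsection{Bijectivity}

In this subsection the ground ring may be $\K$, or $\C$ with admissible parameters.
Set $l_{p}(y):=1+\beta[p](\gamma+\delta y)$, so that $l_{0}=1$ and $l_{p}(0)=b_{p}$.
Comparing the coefficients of $1$ and $x$, and using $[p+1]=1+q[p]$, we find
\begin{align}\label{eq:lp}
l_{p}(x)\,y+b_{p}\,S(x, y)=\alpha\,l_{p}(x)(\gamma+\delta y)+x\,l_{p+1}(y).
\end{align}

\begin{lem}\label{lem:local}
Let $c\le k$. In $c$ variables, the space $\V$ is generated under $T_{1}, \ldots, T_{c-1}$ by
the monomials $z_{c-r+1}\cdots z_{c}\ (0\le r\le c)$.
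\end{lem}

\begin{proof}
We use induction on $c$, the case $c=1$ being trivial.
Let $M$ be the submodule generated by these monomials, and $\V^{i}\subset\V$ the space of polynomials free of $z_{i}$.
The induction hypothesis gives $\V^{1}\subset M$ and $z_{c}\V^{c}\subset M$.

We claim that $l_{i-1}(z_{i})\V^{i}\subset M$ for $1\le i\le c$. For $i=1$ this has just been shown.
Assume it for some $i<c$, and let $P\in\V^{i}\cap\V^{i+1}$.
By \eqref{eq:T} and \eqref{eq:lp},
\begin{align*}
\bigl(l_{i-1}(z_{i})z_{i+1}P\bigr)T_{i}
=\alpha\,l_{i-1}(z_{i})(\gamma+\delta z_{i+1})P+z_{i}\,l_{i}(z_{i+1})P.
\end{align*}
Hence $z_{i}\,l_{i}(z_{i+1})P\in M$. We also have $l_{i-1}(z_{i})l_{i}(z_{i+1})P\in M$.
Since $b_{i-1}$ is invertible, $z_{i}$ and $l_{i-1}(z_{i})$ span the linear polynomials in $z_{i}$.
The claim for $i+1$ follows.

Thus $M$ contains $l_{c-1}(z_{c})\V^{c}$ and $z_{c}\V^{c}$. These span $\V$ because $b_{c-1}$ is invertible.
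\end{proof}

\begin{prop}\label{prop:basis}
The polynomials $E_{x}$ with $x\in[-m, 0]^{k}$ form a basis of $\R_{m}$,
and $\{E_{x}\}_{x\in L}$ is a basis of $\R$.
\end{prop}

\begin{proof}
Let $M_{m}\subset\R_{m}$ be the span of these polynomials.
By \eqref{eq:E1} it is the sum of the spaces $e^{x}\Hf$ over the dominant $x\in[-m, 0]^{k}$.
For such $x$, Lemma \ref{lem:local} applied to each cluster shows that $e^{x}\V$ is spanned by
elements $e^{x-v_{I^{*}}}T_{y}$ with $y\in W_{x}$. Hence $e^{x}\V\subset M_{m+1}$.
By \eqref{eq:HV} we get $M_{m}\V\subset M_{m+1}$, so $M_{m}=\R_{m}$ by induction.
A spanning set of $(m+1)^{k}$ elements in a free module of that rank is a basis.
The last assertion follows from $E_{x+v_{1}+\cdots+v_{k}}=e_{k}^{-1}E_{x}$.
\end{proof}

This completes the proof of Theorem \ref{thm:line} (1).

\subsection{Necessity of admissibility}

Let us prove Theorem \ref{thm:line} (2). Take the least $n$ with $b_{n}=0$, so that $1\le n<k$.

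If $q=0$, then $n=1$ and $E_{-v_{k-1}}=\alpha\gamma+\alpha\delta z_{k}+\beta\delta z_{k-1}z_{k}$.
This is a combination of $E_{0}, E_{-v_{k}}$ and $E_{-v_{k-1}-v_{k}}$, so $G$ is not surjective.

Suppose $q\neq0$. The equation $S(x, y)=0$ is the graph of the M\"obius transformation
\begin{align*}
y=\phi(x):=\frac{\alpha\gamma+(1+\beta\gamma)x}{1-\alpha\delta-\beta\delta x},
\end{align*}
whose determinant is $q$.
By induction $\xi_{p}:=\phi^{p}(\infty)$ equals $-b_{p}/(\beta\delta[p])$ in $\mathbb{P}^{1}$.
Thus $\xi_{n}=0$, and $\xi_{p}\neq0$ for $p<n$.
Also $\xi_{p}\neq\infty$ for $0<p<n$, since otherwise $\xi_{n-p}=0$.

Put $\zeta_{j}(t):=\phi^{j-1}(1/t)$ for $j\le n+1$.
For $j>n+1$ let the $\zeta_{j}$ be distinct constants different from $\xi_{0}, \ldots, \xi_{n}$.
At $t=0$ the function $\zeta_{1}$ has a simple pole, $\zeta_{n+1}$ has a simple zero, and the others are finite and non-zero.
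Let $\mathcal{F}\subset F(L)$ be the span of the functionals
\begin{align*}
P\mapsto\operatorname{Res}_{t=0}\,h(t)\,P(\zeta_{w(1)}(t), \ldots, \zeta_{w(k)}(t))\,dt.
\end{align*}
Here $h$ is holomorphic at $0$, and $1, \ldots, n+1$ occur in this order in the sequence $w(1), \ldots, w(k)$.

Substitute these arguments in the fraction in \eqref{eq:T}.
It vanishes if $w(i), w(i+1)\le n+1$, and it is holomorphic at $t=0$ otherwise.
Hence $\mathcal{F}$ is stable under every $\widehat{T}_{i}$.
If $x$ is dominant, the exponents of $z_{1}, \ldots, z_{k}$ in $e^{x}$ are weakly increasing,
so the integrand for $P=e^{x}$ has no pole.
It follows that $G(\mathcal{F})=0$.
On the other hand, the functional $f$ with $h=1$ and $w=1$ satisfies $G(\sum_{i}\widehat{X}_{i}f)(0)=(e_{1}, f)=1$.
So $G$ is not injective, and $HG=G\sum_{i}\widehat{X}_{i}$ is impossible.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

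\section{Propagation Operator on a Ring}\label{sec:ring}

From now on the parameters are admissible and $N\ge1$ is fixed.
Define $H^{(N)}(u)=\sum_{r}u^{k-r}H_{r}^{(N)}$ by \eqref{eq:Hu},
with the clusters replaced by the classes of the relation $x_{i}\equiv x_{j}\bmod N$.
It commutes with the translations by $NL$.
In this section we assume $q\neq0$.

\subsection{An action of the affine Hecke algebra}

Define a $\Lambda$-linear operator $\pi$ on $\R$ by
\begin{align*}
(P\pi)(z_{1}, \ldots, z_{k}):=z_{k}^{N}P(z_{k}, z_{1}, \ldots, z_{k-1}).
\end{align*}
Then $T_{i+1}\pi=\pi T_{i}\ (1\le i\le k-2)$ and $T_{1}\pi^{2}=\pi^{2}T_{k-1}$.
Thus $\R$ is a right module over the ordinary extended affine Hecke algebra $\Ha$ of type $GL_{k}$,
which is generated by $\Hf$ and $\pi^{\pm1}$ with these relations. Set
\begin{align*}
Y_{i}:=T_{i-1}^{-1}\cdots T_{1}^{-1}\,\pi\,T_{k-1}\cdots T_{i}, \qquad Z_{i}:=q^{i-1}Y_{i}.
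\end{align*}
We use the following facts from Bernstein's presentation of $\Ha$ (see \cite{Lu}).
The $Y_{i}$ commute, $T_{i}Y_{i+1}T_{i}=Y_{i}$, and $T_{i}Y_{j}=Y_{j}T_{i}$ for $j\neq i, i+1$.
Each of $\{T_{w}Y^{\mu}\}$ and $\{Y^{\mu}T_{w}\}$, where $w\in W$ and $\mu\in L$, is a basis of $\Ha$.
Symmetric Laurent polynomials in the $Z_{i}$ are central.

\begin{lem}\label{lem:Y}
If $x\in[-N, 0]^{k}$ and $x_{i}=0$, then $E_{x}Y_{i}=E_{x-Nv_{i}}$.
\end{lem}

\begin{proof}
Let $x'$ be $x$ with its $i$-th entry removed, and $E_{x'}$ the corresponding polynomial in $k-1$ variables.
All entries lie between $-N$ and $0$. Hence \eqref{eq:E1} gives
\begin{align*}
E_{(0, x')}=E_{x'}(z_{2}, \ldots, z_{k}), \qquad
E_{(x', -N)}=z_{k}^{N}E_{x'}(z_{1}, \ldots, z_{k-1})=E_{(0, x')}\pi,
\end{align*}
and \eqref{eq:E2} gives $E_{x}=E_{(0, x')}T_{1}\cdots T_{i-1}$ and $E_{x-Nv_{i}}=E_{(x', -N)}T_{k-1}\cdots T_{i}$.
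\end{proof}

\subsection{Periodic propagation operator}

Set $B:=\{x\in L\,|\,-N<x_{i}\le0\ \text{for all $i$}\}$.

\begin{defn}
For $x\in B$ and $\mu\in L$ set $E^{(N)}_{x-N\mu}:=E_{x}Y^{\mu}$.
The \textit{periodic propagation operator} is defined by $G^{(N)}(f)(x):=(E_{x}^{(N)}, f)$ for $x\in L$.
\end{defn}

\begin{thm}\label{thm:ring}
The operator $G^{(N)}$ is bijective, and
\begin{align*}
H^{(N)}(u)\,G^{(N)}=G^{(N)}\prod_{i=1}^{k}(u+\widehat{X}_{i}), \qquad
\widehat{X}_{i}^{N}G^{(N)}=G^{(N)}\widehat{Y}_{i}.
\end{align*}
Moreover $\R\cong\R_{N-1}\otimes_{\Hf}\Ha$ as a right $\Ha$-module.
In particular $\R$ is free of rank $N^{k}$ over $\C[Y^{\pm1}]$.
\end{thm}

\begin{proof}
The second relation holds by definition.
Lemma \ref{lem:Y} implies that $E_{x}^{(N)}=E_{x}$ for all $x\in[-N, 0]^{k}$.
For $x\in B$ the clusters modulo $N$ are the ordinary clusters, so \eqref{eq:pieri} holds with $E^{(N)}$ in place of $E$.
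Applying $Y^{\mu}$, which commutes with $\Lambda$, we get the first relation.

To see that the $E_{x}^{(N)}$ form a basis, we work over $\K[q^{-1}]$.
By Proposition \ref{prop:basis} their span is $M:=\R_{N-1}\Ha$, and it contains $\R_{N}$.
Conjugation by $\pi$ permutes the $X_{i}$, so \eqref{eq:HV} extends to $\Ha\V\subset\V\Ha$.
Hence $M\V\subset\R_{N}\Ha=M$, and $M$ contains all polynomials.
Since $\pi^{-k}$ is the multiplication by $e_{k}^{-N}$, we obtain $M=\R$.

For a finite set $A\subset L$, consider the matrix of the coefficients of $e^{y}$ in $E_{x}^{(N)}$ for $x, y\in A$.
At the free point it is the identity, so its determinant is not zero.
Thus the $E_{x}^{(N)}$ are linearly independent, and they form a basis over $\K[q^{-1}]$.
A basis remains a basis after specialization. This proves the remaining assertions.
\end{proof}

It follows that the $H_{r}^{(N)}$ commute. By continuity this is also true for $q=0$.
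For $P\in\Lambda$ let $H_{P}$ be the operator obtained by substituting $H_{r}^{(N)}$ for $e_{r}$.
Then $H_{P}G^{(N)}=G^{(N)}P(\widehat{X})$.
Hereafter we write $D_{r}:=D_{r}^{(N)}$. It is the left hand side of \eqref{eq:bethe}.

\begin{prop}\label{prop:center}
The element $e_{r}(Z_{1}, \ldots, Z_{k})$ acts on $\R$ as the multiplication by $q^{r(r-1)/2}D_{r}$.
\end{prop}

\begin{proof}
We have $\sum_{i\in I}(i-1)=r(r-1)/2+\inv(I)$ if $|I|=r$.
By Lemmas \ref{lem:Y} and \ref{lem:D} the two operators agree on the polynomial $1$.
Both are $\Lambda$-linear and commute with $Y^{\mu}$, so they agree on every $1\,Y^{\mu}$.

At the free point $1\,Y^{\mu}=z^{N\mu}$.
For $0\le\mu_{i}\le k-i$ these $k!$ monomials are linearly independent over $\Lambda$,
because the determinant $\det(z^{N\mu}w)_{\mu, w}$ is obtained from the non-zero determinant for $N=1$ by
the substitution $z_{i}\mapsto z_{i}^{N}$.
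Hence for generic parameters the polynomials $1\,Y^{\mu}$ span $\R$ over the fraction field of $\Lambda$.
The assertion follows by continuity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Completeness of Bethe Wave Functions}\label{sec:complete}

\subsection{The joint spectrum}

For $\tau\in(\C^{\times})^{k}$ set
\begin{align*}
F_{\tau}:=\{f\in F(L)\,|\,f(x-Nv_{i})=\tau_{i}f(x)\ \text{for all $x$ and $i$}\}.
\end{align*}
It has dimension $N^{k}$, and $P\in\Lambda$ acts on it by $H_{P}$.
Let $\bb\subset\Lambda$ be the ideal generated by
\begin{align*}
D_{r}-\sum_{|I|=r}q^{\inv(I)}\tau_{I} \qquad (1\le r\le k),
\end{align*}
where $\tau_{I}:=\prod_{i\in I}\tau_{i}$.
The zeros of $\bb$ are the solutions of \eqref{eq:bethe}, regarded as multisets in $\C^{\times}$.
The multiplicity of a solution is the dimension of the local ring of $\Lambda/\bb$ at that point.

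\begin{thm}\label{thm:main}
Let the parameters be admissible and $\tau\in(\C^{\times})^{k}$.

(1)\, We have $\dim\Lambda/\bb=N^{k}$. For every $P\in\Lambda$, the operator $H_{P}$ on $F_{\tau}$ has
the same characteristic polynomial as the multiplication by $P$ on $\Lambda/\bb$.

(2)\, Suppose that
\begin{align}\label{eq:K}
\tau_{i}\neq q^{j-i+1}\tau_{j} \qquad (1\le i<j\le k).
\end{align}
Then the map $f\mapsto\bigl(P\mapsto(H_{P}f)(0)\bigr)$ is an isomorphism of $\Lambda$-modules
$F_{\tau}\to(\Lambda/\bb)^{*}$.
In particular the joint eigenspace of each solution of \eqref{eq:bethe} is one-dimensional,
and no joint eigenfunction vanishes at the origin.

(3)\, If $N\ge k$ and \eqref{eq:K} fails, some joint eigenfunction vanishes at the origin.
\end{thm}

Under \eqref{eq:K} the Hamiltonians are therefore simultaneously diagonalizable
if and only if all solutions of \eqref{eq:bethe} are simple.
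This is the case for generic $\tau$, by generic smoothness of the map $(D_{1}, \ldots, D_{k})$.

In the rest of this section we assume $q\neq0$. The case $q=0$ is proved in Appendix \ref{app:B}.
Set $t_{i}:=q^{i-1}\tau_{i}$, and let $\mm\subset\C[Y^{\pm1}]$ be the ideal generated by
the elements $e_{r}(Z)-e_{r}(t)$.
Proposition \ref{prop:center} shows that
\begin{align}\label{eq:mb}
\R\mm=\bb\R.
\end{align}
The algebra $\C[Y^{\pm1}]/\mm$ has dimension $k!$, and its composition factors are the characters $Z=wt\ (w\in W)$.
Since $\R$ is free of rank $N^{k}$ over $\C[Y^{\pm1}]$ and free of rank $k!$ over $\Lambda$, we obtain
\begin{align}\label{eq:dim}
\dim\Lambda/\bb=\frac{1}{k!}\dim\R/\R\mm=N^{k}.
\end{align}

\subsection{Bethe wave functions}

We construct the eigenfunctions for arbitrary numbers of particles of each species.
Let $\kk=(k_{1}, \ldots, k_{n})$ be a composition of $k$, and
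divide $\{1, \ldots, k\}$ into consecutive blocks of these sizes.
Let $W_{\kk}$ be the subgroup preserving the blocks.
We write $i\prec j$ if $i$ lies in an earlier block than $j$.
Assume that $\tau$ is constant on each block, and let $F_{\tau}^{\kk}$ be the space of $W_{\kk}$-invariant functions in $F_{\tau}$.
For $\kk=(1, \ldots, 1)$ it is $F_{\tau}$. Set
\begin{align*}
Q:=\prod_{i\prec j}(Z_{i}-t_{j}), \qquad
\kappa:=\prod_{a=1}^{n}[k_{a}]!\,\prod_{i\prec j}(t_{i}-qt_{j}),
\end{align*}
and define the ideal
\begin{align*}
\bb_{\kk}:=\bb+\sum_{i=1}^{k}\R\,(Y_{i}-\tau_{i})\,Q\,\Omega\ \subset\Lambda.
\end{align*}

\begin{thm}\label{thm:species}
Suppose that $\kappa\neq0$. Then $F_{\tau}^{\kk}$ is a $\Lambda$-submodule of $F_{\tau}$, and the map in
Theorem \ref{thm:main} (2) is an isomorphism $F_{\tau}^{\kk}\to(\Lambda/\bb_{\kk})^{*}$.
Its inverse sends $\lambda$ to the function $x\mapsto\kappa^{-1}\lambda(E_{x}^{(N)}Q\Omega)$.
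In particular the joint eigenfunctions in $F_{\tau}^{\kk}$ are the multiples of
\begin{align}\label{eq:wave}
\Psi_{p}(x):=\kappa^{-1}\bigl(E_{x}^{(N)}Q\,\Omega\bigr)(p),
\end{align}
where $p$ runs over the zeros of $\bb_{\kk}$. They satisfy $\Psi_{p}(0)=1$ and $H_{P}\Psi_{p}=P(p)\Psi_{p}$.
\end{thm}

For $n=1$ we have $Q=1$. By Lemma \ref{lem:sym}, $[k]!\,\Psi_{p}$ then coincides on $B$ with the Bethe wave function of \cite{T2}.

Let $U$ be the left $\Ha$-module generated by a vector $u_{0}$ with the relations
$Y_{i}u_{0}=\tau_{i}u_{0}$ for all $i$ and $T_{i}u_{0}=u_{0}$ for $s_{i}\in W_{\kk}$.
It is induced from a character.
Its basis is $\{T_{w}u_{0}\}$, where $w$ runs over the shortest representatives of $W/W_{\kk}$.
We have $\R\otimes_{\Ha}U=\R/K$, where
\begin{align*}
K:=\sum_{i=1}^{k}\R(Y_{i}-\tau_{i})+\sum_{s_{i}\in W_{\kk}}\R(T_{i}-1).
\end{align*}

\begin{lem}\label{lem:dual}
The operator $G^{(N)}$ maps $(\R/K)^{*}$ isomorphically onto $F_{\tau}^{\kk}$.
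In particular $F_{\tau}^{\kk}$ is stable under every $H_{P}$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:ring},
\begin{align*}
\R/K=\R_{N-1}\otimes_{\Hf}U=\R_{N-1}\Big/\sum_{s_{i}\in W_{\kk}}\R_{N-1}(T_{i}-1).
\end{align*}
By \eqref{eq:E2} the last sum is spanned by the differences $E_{x}-E_{s_{i}x}$ with $x\in B$ and $s_{i}\in W_{\kk}$.
Moreover $E_{x-N\mu}^{(N)}\equiv\tau^{\mu}E_{x}$ modulo $K$.
These are the conditions defining $F_{\tau}^{\kk}$.
The last assertion holds because $K$ is a $\Lambda$-submodule.
\end{proof}

\begin{lem}\label{lem:kato}
For any value of $\kappa$, we have $Q\Omega u_{0}=\kappa u_{0}$ in $U$, and
$1\,Q\Omega\equiv\kappa$ modulo $\bb$ in $\Lambda$.
\end{lem}

\begin{proof}
The elements $T_{i}$ and $Z_{i}$ satisfy \eqref{eq:cross} with the parameters $(0, q-1, 1, 0)$, for which $S(x, y)=qx-y$.
So if $\epsilon T_{i}=\epsilon$ for all $i$, the space $\epsilon\,\C[Z^{\pm1}]$ is a quotient of the polynomial representation with these parameters.
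We may take $\epsilon=\Omega\in\Ha$ or $\epsilon=1\in\R$. In both cases Lemma \ref{lem:sym} gives
\begin{align}\label{eq:Qsym}
\epsilon\,Q\,\Omega=\epsilon\,\overline{Q}(Z), \qquad
\overline{Q}(y):=\sum_{w\in W}\Bigl(Q(y)\prod_{i<j}\frac{qy_{j}-y_{i}}{y_{j}-y_{i}}\Bigr)w,
\end{align}
where $Q(y)=\prod_{i\prec j}(y_{i}-t_{j})$.

Let $q$ and the values of $\tau$ on the blocks be generic, so that the $t_{i}$ are distinct.
Then $Q(wt)\neq0$ only if $w\in W_{\kk}$. Summing over $W_{\kk}$ by Lemma \ref{lem:sym}, we find $\overline{Q}(t)=\kappa$.
This equality holds in general by continuity.
The second assertion now follows from \eqref{eq:Qsym} and Proposition \ref{prop:center}.

By \eqref{eq:cross} the $Z_{i}$ act triangularly on the basis $\{T_{w}u_{0}\}$, with the diagonal characters $wt$.
In the generic case these are distinct, and $Q$ vanishes at all of them except $t$.
Hence $Q\Omega u_{0}=\kappa'u_{0}$ for some constant $\kappa'$.
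Applying $\Omega$ and using \eqref{eq:Qsym}, we get $\kappa\,\Omega u_{0}=\kappa'\Omega u_{0}$.
Generically $\Omega u_{0}\neq0$, so $\kappa'=\kappa$. The first assertion follows by continuity.
\end{proof}

Now let us prove Theorem \ref{thm:species}.
Define the $\Lambda$-linear map $\psi:\R\to\Lambda$ by $\psi(P):=\kappa^{-1}PQ\Omega$.
Lemma \ref{lem:kato} implies
\begin{align*}
\psi(P)\equiv P\bmod K \quad (P\in\R), \qquad \psi(P)\equiv P\bmod\bb \quad (P\in\Lambda).
\end{align*}
The first congruence shows that $\Lambda\to\R/K$ is surjective and that $\psi(K)\subset K$.
By \eqref{eq:mb} we have $\bb\subset K$. Together with the second congruence this gives $\Lambda\cap K=\bb+\psi(K)$.
For $s_{i}\in W_{\kk}$ the element $T_{i}$ commutes with $Q$, and hence $(T_{i}-1)Q\Omega=0$.
Thus $\Lambda\cap K=\bb_{\kk}$.

We have obtained an isomorphism $\Lambda/\bb_{\kk}\to\R/K$ whose inverse is induced by $\psi$.
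Take the duals and use Lemma \ref{lem:dual}, noting that $(H_{P}G^{(N)}g)(0)=(P, g)$.
The joint eigenvectors in $(\Lambda/\bb_{\kk})^{*}$ are the multiples of the evaluations at the zeros of $\bb_{\kk}$.
This completes the proof.

\subsection{Proof of the main theorem}

We prove Theorem \ref{thm:main} for $q\neq0$. Take $\kk=(1, \ldots, 1)$. Then \eqref{eq:K} means $\kappa\neq0$.

If \eqref{eq:K} holds, then $\dim\Lambda/\bb_{\kk}=N^{k}$ by Theorem \ref{thm:species}.
Since $\bb\subset\bb_{\kk}$, the equality \eqref{eq:dim} gives $\bb_{\kk}=\bb$. This proves (2).

For (1), fix $P\in\Lambda$.
Let $\chi_{t}$ and $\chi_{t}'$ be its characteristic polynomials on $F_{\tau}$ and on $\Lambda/\bb$.
The coefficients of $\chi_{t}$ are Laurent polynomials in $t$, while $\chi_{t}'$ is unchanged when $t$ is permuted.
By (2) the two agree for generic $t$. Hence $\chi_{wt}=\chi_{t}$ for all $t$ and $w$.
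Since $\R$ is free over $\C[Y^{\pm1}]$, a composition series of $\C[Y^{\pm1}]/\mm$ gives a filtration of $\R/\R\mm$.
By Lemma \ref{lem:dual} the successive quotients are dual to the spaces $F_{\tau'}$ attached to the points $wt$.
On the other hand $\R/\R\mm\cong(\Lambda/\bb)^{k!}$ by \eqref{eq:mb}.
Therefore $(\chi_{t}')^{k!}=\prod_{w}\chi_{wt}=\chi_{t}^{k!}$, which proves (1).

For (3) it suffices to show that $\Lambda\to\R/K$ is not surjective.
Indeed, the annihilator of the image is then a non-zero $\Lambda$-submodule of $F_{\tau}$ whose elements vanish at the origin.
Non-surjectivity is a closed condition on the parameters and $\tau$.
The points with $[k]!\neq0$ are dense in each hypersurface $t_{i}=qt_{j}$, so we may assume $[k]!\neq0$.

Then $\Lambda=\R\Omega$, and the cokernel of our map is $\R\otimes_{\Ha}(U/U_{1})$,
where $U_{1}:=\Ha\Omega u_{0}=\C[Y^{\pm1}]\Omega u_{0}$.
The vector $\Omega u_{0}$ is annihilated by $\mm$, and by $Q$ since $\kappa=0$.
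Now $Q\notin\mm$, because $Q$ is a non-zero combination of the monomials $Z^{\mu}$ with $0\le\mu_{i}\le k-i$.
Hence $\dim U_{1}<k!=\dim U$.
As $N\ge k$, the set $B$ contains a point with distinct entries.
By \eqref{eq:E2} its orbit gives a direct summand of $\R_{N-1}$ isomorphic to $\Hf$.
Thus the cokernel $\R_{N-1}\otimes_{\Hf}(U/U_{1})$ is not zero.

\subsection{Bethe equations for several species}

In the cases of most interest the ideal $\bb_{\kk}$ has a short list of generators.
Let $i_{a}$ be the least element of the $a$-th block, and set $C(y):=\prod_{a=1}^{n}(y-t_{i_{a}})$.

\begin{prop}\label{prop:ideal}
Suppose that $\kappa\,[k]!\neq0$.

(1)\, If $t_{1}, \ldots, t_{k}$ are distinct, then $\bb_{\kk}$ is generated by $\bb$ and
the $k$ polynomials $z_{1}^{j}\,C(Y_{1})\,\Omega\ (0\le j<k)$.

(2)\, If $n=1$, then $\bb_{\kk}$ is generated by the $k$ polynomials
\begin{align*}
\sum_{i=1}^{k}z_{i}^{j}\Bigl(z_{i}^{N}\prod_{l\neq i}\frac{S(z_{i}, z_{l})}{z_{i}-z_{l}}
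-\tau_{1}\prod_{l\neq i}\frac{S(z_{l}, z_{i})}{z_{l}-z_{i}}\Bigr) \qquad (0\le j<k).
\end{align*}
\end{prop}

For distinct roots, the equations in (2) are equivalent to the usual Bethe equations.

\begin{proof}
The characters of $\C[Z^{\pm1}]$ on $U$ are the shuffles of the blocks of $t$.
Their first entries are roots of $C$. So $C(Y_{1})$ annihilates $U$ in the generic case, and hence always. Set
\begin{align*}
U':=\Ha\Omega\big/\bigl(\Ha\,C(Y_{1})\Omega+\mm\Omega\bigr),
\end{align*}
where the term $\mm\Omega$ is omitted in case (2).
By Lemma \ref{lem:kato}, the assignment $\Omega\mapsto\Omega u_{0}$ defines a surjection $U'\to U$.
We show that it is bijective. Note that $U'=\C[Y^{\pm1}]\Omega$.

In case (2) the relation $T_{i}Y_{i+1}T_{i}=Y_{i}$ gives $Y_{i}\Omega=\tau_{1}\Omega$ in $U'$ for all $i$. Hence $\dim U'\le1$.

In case (1), $U'$ is a sum of one-dimensional joint eigenspaces of the $Z_{i}$, indexed by a subset $A$ of $Wt$.
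Every $y\in A$ satisfies $C(y_{1})=0$.
Suppose that $y\in A$ and $s_{i}y\notin A$.
Choose an $s_{i}$-invariant polynomial $P$ equal to $1$ at $y$ and $s_{i}y$ and to $0$ at the other points of $Wt$.
Then $P(Z)\Omega$ is a non-zero eigenvector with character $y$, and it is fixed by $T_{i}$.
The relation $T_{i}Z_{i+1}T_{i}=qZ_{i}$ gives $y_{i+1}=qy_{i}$.

Consequently any entry $y_{j}$ of a point of $A$ can be moved to the left, without leaving $A$,
until it reaches the first place or stands just after $y_{j}/q$.
If $i$ and $i+1$ lie in the same block, then $C(t_{i+1})\neq0$, and so $t_{i}$ precedes $t_{i+1}$ in every $y\in A$.
Thus $A$ consists of shuffles, and $\dim U'\le\dim U$.

Since $\Omega/[k]!$ is an idempotent with $\R\Omega=\Lambda$, we have $\R\otimes_{\Ha}\Ha\Omega=\Lambda$.
The isomorphism $U'\cong U$ then gives $\bb_{\kk}=\R\,C(Y_{1})\Omega+\bb$, with $\bb$ omitted in case (2).
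The element $Y_{1}$ commutes with $T_{2}, \ldots, T_{k-1}$.
So in $\R\,C(Y_{1})\Omega$ we may replace $\R$ by the polynomials symmetric in $z_{2}, \ldots, z_{k}$.
These form the module $\oplus_{j=0}^{k-1}\Lambda z_{1}^{j}$, which proves (1).
For (2) note that $z_{1}^{j}(Y_{1}-\tau_{1})\Omega=(z_{k}^{N+j}-\tau_{1}z_{1}^{j})\Omega$, and apply Lemma \ref{lem:sym}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Application to the Stochastic Particle System}\label{sec:stoch}

Let $q, s\ge0$. Take $(\alpha, \beta, \gamma, \delta)=(q-1-s, s, 1, -1)$ and $\tau=(1, \ldots, 1)$.
These parameters are admissible.
Since $S(1, 1)=0$, every $E_{x}$ equals $1$ at $z=(1, \ldots, 1)$, and \eqref{eq:pieri} gives $\sum_{I}\omega_{I}(x)=(1+u)^{k}$.
Hence $H_{1}^{(N)}-k$ is the generator of a Markov process of $k$ labeled particles on $\mathbb{Z}/N\mathbb{Z}$.
If a site holds a set $J$ of $c$ particles, a subset $I$ of $r\ge1$ of them jumps one step to the left at the rate
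\begin{align*}
q^{\inv_{J}(I)}\frac{s^{r-1}[r-1]!}{\prod_{p=1}^{r}(1+s[c-p])}.
\end{align*}
On $W_{\kk}$-invariant functions this is the multi-species process of \cite{KMMO}.
On symmetric functions it is the process of \cite{T2} placed on a ring.
For generic $q$ and $s$, define $\nu:=s/(1-q+s)$ and $\mu$ by $1+u=(1-\nu)/(\mu-\nu)$. Then
\begin{align*}
(1+u)^{-c}\varphi_{c, r}(u)=\mu^{r}\frac{(\nu/\mu; q)_{r}(\mu; q)_{c-r}}{(\nu; q)_{c}},
\end{align*}
where $(a; q)_{m}=\prod_{p=0}^{m-1}(1-aq^{p})$.
So $(1+u)^{-k}H^{(N)}(u)$ is the transition matrix of the multi-species $q$-Hahn process.

\begin{cor}\label{cor:stoch}
For all $q, s\ge0$, the eigenvalues of the generator for $k$ labeled particles, with their algebraic multiplicities,
are the values of $\sum_{i}z_{i}-k$ at the $N^{k}$ solutions, counted with multiplicity, of
\begin{align*}
\sum_{|I|=r}\Bigl(\prod_{i\in I}z_{i}^{N}-1\Bigr)\prod_{i\in I,\, j\notin I}\frac{S(z_{i}, z_{j})}{z_{i}-z_{j}}=0
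\qquad (1\le r\le k).
\end{align*}
If $q\neq1$, all joint eigenspaces of $H_{1}^{(N)}, \ldots, H_{k}^{(N)}$ are one-dimensional.
If $q\neq0, 1$, the eigenfunctions for every composition $\kk$ are given by \eqref{eq:wave} and Proposition \ref{prop:ideal}.
\end{cor}

\begin{proof}
Lemma \ref{lem:sym} gives
$\sum_{|I|=r}\prod_{i\in I,\, j\notin I}S(z_{i}, z_{j})/(z_{i}-z_{j})=\sum_{|I|=r}q^{\inv(I)}$,
as in the proof of Lemma \ref{lem:D}. So the equations are \eqref{eq:bethe}.
Condition \eqref{eq:K} holds if $q\neq1$. If also $q\neq0$, then $\kappa\,[k]!\neq0$ and the $t_{i}=q^{i-1}$ are distinct.
\end{proof}

The multiplicities cannot be dispensed with.

\begin{prop}
Let $k=2$, $N\ge3$, $s>0$ and $q=1+2s$. Then the generator for two labeled particles is not diagonalizable.
\end{prop}

\begin{proof}
The ideal $\bb$ is generated by $e_{2}^{N}-1$ and $D_{1}-(1+q)$, and $S(x, y)=x-y+s(1+x)(1-y)$.
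Put $z_{1}=z$ and $z_{2}=z^{-1}$. Then $S(z_{1}, z_{2})=(1+s)(z_{1}-z_{2})$, and hence
\begin{align*}
D_{1}-(1+q)=(1+s)(z^{N}+z^{-N}-2).
\end{align*}
As a polynomial in $e_{1}=z+z^{-1}$, this has a double root at $2\cos(2\pi/N)$.
So the multiplication by $e_{1}$ on the quotient $\Lambda/(\bb, e_{2}-1)$ is not diagonalizable.
The assertion follows from Theorem \ref{thm:main} (2).
\end{proof}

We have not decided whether such Jordan blocks occur for $0\le q<1$.
By Theorem \ref{thm:main}, the Hamiltonians are simultaneously diagonalizable there
exactly when the equations of Corollary \ref{cor:stoch} have no multiple solution.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{}\label{app:A}

We prove Lemma \ref{lem:expand}. By continuity we may assume that the parameters are generic. Set
\begin{align*}
\xi_{p}:=-\frac{b_{p}}{\beta\delta[p]}, \qquad \eta_{p}:=-\frac{\alpha\gamma[p]}{b_{p}} \qquad (p\ge0).
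\end{align*}
These points are distinct, with $\xi_{0}=\infty$ and $\eta_{0}=0$.
Formulas containing $\xi_{0}$ are understood as limits. Direct calculation gives
\begin{align*}
\alpha+\beta\xi_{p}&=-\frac{q^{p}}{\delta[p]}, &
\xi_{p}-\eta_{p'}&=-\frac{b_{p+p'}}{\beta\delta[p]\,b_{p'}}, \\
\alpha+\beta\eta_{p}&=\frac{\alpha}{b_{p}}, &
\gamma+\delta\eta_{p}&=\frac{\gamma q^{p}}{b_{p}}.
\end{align*}
From these and \eqref{eq:lp} we obtain
\begin{align}\label{eq:strings}
\frac{S(\xi_{p}, \xi_{p+1})}{\xi_{p}-\xi_{p+1}}=0, \qquad S(\eta_{p+1}, \eta_{p})=0, \qquad
\frac{S(\xi_{p}, \eta_{p'})}{\xi_{p}-\eta_{p'}}=\frac{b_{p+p'+1}}{b_{p+p'}}.
\end{align}

For $0\le r\le c$ define a functional $\lambda_{r}$ on $\V$ by
\begin{align*}
\lambda_{r}(P):=\frac{P}{z_{1}\cdots z_{r}}\bigg|_{(z_{1}, \ldots, z_{c})=(\xi_{0}, \ldots, \xi_{r-1}, \eta_{c-r-1}, \ldots, \eta_{0})}.
\end{align*}
Apply it to the term indexed by $I$ in the sum defining $D_{r'}^{(1)}$.
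If $r\ge1$, the result is zero unless $1\in I$. If $r<c$, it is zero unless $c\notin I$.
By \eqref{eq:strings} it is also zero if $i\in I$ and $i+1\notin I$ for some $i\neq r$.
So only $I=\{1, \ldots, r\}$ contributes. Hence $\lambda_{r}(D_{r'}^{(1)})=0$ for $r'\neq r$, and
\begin{align*}
\lambda_{r}(D_{r}^{(1)})=\prod_{p=0}^{r-1}\prod_{p'=0}^{c-r-1}\frac{b_{p+p'+1}}{b_{p+p'}}
=\prod_{p=0}^{r-1}\frac{b_{p+c-r}}{b_{p}}.
\end{align*}

It follows that $D_{0}^{(1)}, \ldots, D_{c}^{(1)}$ form a basis of the $(c+1)$-dimensional space of symmetric polynomials in $\V$.
Finally,
\begin{align*}
\lambda_{r}\Bigl(\prod_{i=1}^{c}(u+z_{i})\Bigr)
=\prod_{p=0}^{r-1}\frac{1+\beta[p](\gamma-\delta u)}{b_{p}}\prod_{p=0}^{c-r-1}\frac{u+\gamma[p](\beta u-\alpha)}{b_{p}}.
\end{align*}
Dividing by $\lambda_{r}(D_{r}^{(1)})$ we get $\varphi_{c, r}(u)$, as required.

\section{}\label{app:B}

We prove Theorem \ref{thm:main} for $q=0$.
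Condition \eqref{eq:K} is then automatic, and (1) follows from (2).
Let $M:=F_{\tau}^{*}$, and denote by $\ev_{x}\in M$ the evaluation at $x$.
By continuity $\bb$ annihilates $M$. We have to show that
\begin{align*}
\iota:\Lambda/\bb\to M, \qquad P\mapsto\ev_{0}\circ H_{P}
\end{align*}
is bijective.

Put $\varpi_{r}:=v_{1}+\cdots+v_{r}$ and $\rho:=\varpi_{1}+\cdots+\varpi_{k-1}$.
For $q\neq0$, the relation $T_{i+1}\pi=\pi T_{i}$ and induction on $r$ give
\begin{align*}
Y^{\varpi_{r}}=(\pi T_{k-1}\cdots T_{r})^{r}.
\end{align*}
No $T_{i}^{-1}$ occurs here. So the operators $Y^{\mu}$ with dominant $\mu$ are defined at $q=0$, and they commute.
At $q=0$ we have $T_{r}^{2}=T_{r}$, and hence $Y^{\varpi_{r}}T_{r}=Y^{\varpi_{r}}$ for $r<k$. Therefore
\begin{align}\label{eq:rho}
Y^{\rho}T_{r}=Y^{\rho}, \qquad Y^{\rho}\Omega=Y^{\rho}, \qquad \R Y^{\rho}\subset\Lambda.
\end{align}

We first prove injectivity.
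By Lemma \ref{lem:Y}, continuity and Lemma \ref{lem:D}, we have $1\,Y^{\varpi_{r}}=E_{-N\varpi_{r}}=D_{r}$ at $q=0$.
Also $D_{r}\equiv\tau^{\varpi_{r}}$ modulo $\bb$.
So the $\Lambda$-linear map $\psi:\R\to\Lambda/\bb$ given by $\psi(P):=\tau^{-\rho}PY^{\rho}$ satisfies $\psi(1)=1$ and
\begin{align}\label{eq:psi0}
PY^{\rho+\mu}\equiv\tau^{\rho+\mu}\psi(P)\bmod\bb \qquad (\text{$\mu$ dominant}).
\end{align}
Let $x\in B$, and suppose that $x_{i}=0$ for $i\in I$.
Lemma \ref{lem:Y} gives $E_{x-Nv_{I}}Y^{2\rho}=E_{x}Y^{2\rho+v_{I}}$, and this persists at $q=0$.
Since $\rho+v_{I}$ is dominant, \eqref{eq:psi0} implies $\psi(E_{x-Nv_{I}})=\tau_{I}\psi(E_{x})$.
Together with \eqref{eq:pieri}, this shows that $\ev_{x}\mapsto\psi(E_{x})\ (x\in B)$ defines
a $\Lambda$-linear map $M\to\Lambda/\bb$.
It sends $\ev_{0}$ to $1$, so it is a left inverse of $\iota$.

For surjectivity consider the module $U$ with $\kk=(1, \ldots, 1)$ and $q\neq0$.
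Every $T_{w}$ has the form $T_{y}T_{k-1}\cdots T_{j}$ with $y\in\mathfrak{S}_{k-1}$, and
\begin{align*}
\pi\,T_{y}T_{k-1}\cdots T_{j}u_{0}=\tau_{j}\,T_{y'}T_{1}\cdots T_{j-1}u_{0},
\end{align*}
where $y'$ is obtained from $y$ by raising all indices by one.
Thus $\pi$ and the $T_{i}$ act on the basis $\{T_{w}u_{0}\}$ by matrices which are polynomial in $q$.
Write $Y^{\rho}\Omega u_{0}=\sum_{w}a_{w}T_{w}u_{0}$.
At $q=0$ these matrices satisfy $Y^{\rho}\Omega=Y^{\rho}$ for the same reason as in \eqref{eq:rho}, and $Y^{\rho}u_{0}=\tau^{\rho}u_{0}$.
So at $q=0$ we have $a_{1}=\tau^{\rho}$ and $a_{w}=0$ for $w\neq1$.

For $q\neq0$ and $x\in B$, the symmetric polynomial $E_{x}Y^{\rho}\Omega$ is congruent to $\sum_{w}a_{w}E_{x}T_{w}$ modulo $K$.
By \eqref{eq:E2} each $E_{x}T_{w}$ is a combination of the $E_{x'}\ (x'\in B)$ with coefficients polynomial in $q$.
Under Lemma \ref{lem:dual}, the class of $E_{x'}$ corresponds to $\ev_{x'}$ and that of $P\in\Lambda$ to $\ev_{0}\circ H_{P}$.
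Letting $q\to0$ we obtain
\begin{align*}
\iota(E_{x}Y^{\rho})=\tau^{\rho}\ev_{x} \qquad (x\in B).
\end{align*}
Hence $\iota$ is surjective, and the proof is complete.
It also shows that at $q=0$ the eigenfunction attached to a solution $p$ is
$\tau^{-\rho}(E_{x}Y^{\rho})(p)$ for $x\in B$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{ABG}
G. Arutyunov, H. Babujian and M. Gao,
Bethe ansatz without nesting, arXiv:2607.11617.

\bibitem{BLZZ}
M. Beketov, A. Liashyk, A. Zabrodin and A. Zotov,
Trigonometric version of quantum-classical duality in integrable systems, arXiv:1510.07509.

\bibitem{BCPS}
A. Borodin, I. Corwin, L. Petrov and T. Sasamoto,
Spectral theory for interacting particle systems solvable by coordinate Bethe ansatz,
\textit{Comm. Math. Phys.} \textbf{339} (2015), 1167--1245.

\bibitem{BW}
A. Borodin and M. Wheeler,
Colored stochastic vertex models and their spectral theory,
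\textit{Ast\'erisque} \textbf{437} (2022).

\bibitem{BDS}
E. Brattain, N. Do and A. Saenz,
The completeness of the Bethe ansatz for the periodic ASEP, arXiv:1511.03762.

\bibitem{vD}
J. F. van Diejen,
Diagonalization of an integrable discretization of the repulsive delta Bose gas on the circle,
\textit{Comm. Math. Phys.} \textbf{267} (2006), 451--476.

\bibitem{DEZ}
J. F. van Diejen, E. Emsiz and I. N. Zurri\'an,
Completeness of the Bethe ansatz for an open $q$-boson system with integrable boundary interactions, arXiv:1611.05922.

\bibitem{EOS}
E. Emsiz, E. M. Opdam and J. V. Stokman,
Periodic integrable systems with delta-potentials,
\textit{Comm. Math. Phys.} \textbf{264} (2006), 191--225.

\bibitem{GZZ}
A. Gorsky, A. Zabrodin and A. Zotov,
Spectrum of quantum transfer matrices via classical many-body systems, arXiv:1310.6958.

\bibitem{I}
S. Iwao,
Projectivized ASEP-Bethe system and counting solutions, arXiv:2611.27706.

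\bibitem{Ka}
S. Kato,
Irreducibility of principal series representations for Hecke algebras of affine type,
\textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{28} (1981), 929--943.

\bibitem{Ko}
C. Korff,
Cylindric versions of specialised Macdonald functions and a deformed Verlinde algebra,
\textit{Comm. Math. Phys.} \textbf{318} (2013), 173--246.

\bibitem{KMMO}
A. Kuniba, V. V. Mangazeev, S. Maruyama and M. Okado,
Stochastic $R$ matrix for $U_{q}(A_{n}^{(1)})$,
\textit{Nuclear Phys. B} \textbf{913} (2016), 248--277.

\bibitem{LS}
A. Lascoux and M.-P. Sch\"utzenberger,
Symmetrization operators on polynomial rings,
\textit{Funct. Anal. Appl.} \textbf{21} (1987), 324--326.

\bibitem{Lu}
G. Lusztig,
Affine Hecke algebras and their graded version,
\textit{J. Amer. Math. Soc.} \textbf{2} (1989), 599--635.

\bibitem{MTV}
E. Mukhin, V. Tarasov and A. Varchenko,
Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum,
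\textit{Comm. Math. Phys.} \textbf{288} (2009), 1--42.

\bibitem{O}
A. Oblomkov,
Double affine Hecke algebras and Calogero--Moser spaces,
\textit{Represent. Theory} \textbf{8} (2004), 243--266.

\bibitem{P}
A. M. Povolotsky,
On the integrability of zero-range chipping models with factorized steady states,
\textit{J. Phys. A} \textbf{46} (2013), 465205.

\bibitem{T1}
Y. Takeyama,
A discrete analogue of periodic delta Bose gas and affine Hecke algebra,
\textit{Funkcial. Ekvac.} \textbf{57} (2014), 107--118.

\bibitem{T2}
Y. Takeyama,
A deformation of affine Hecke algebra and integrable stochastic particle system, arXiv:1407.1960.

\bibitem{T3}
Y. Takeyama,
Algebraic construction of multi-species $q$-Boson system, arXiv:1507.02033.

\end{thebibliography}

\end{document}
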